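# Vortex pinning in an arbitrary medium: the first critical field, the pinning sites, and how they fill

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study global minimizers of the two-dimensional magnetic Ginzburg–Landau energy with an arbitrary measurable pinning term $b\le a_\varepsilon\le 1$. We assume no regularity, periodicity or separation of scales. The pinning potential is the time-integrated diagonal of the heat kernel of the London operator. It gives the first critical field up to $O(1)$ and locates the first vortices. For all applied fields of order $|\log\varepsilon|$, the energy and the induced field are given by a convex problem in which vortices fill a fixed list of pinning levels.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected. Fix $b\in(0,1)$. Let $a:\Omega\to[b,1]$ be measurable, with arbitrary dependence on $\varepsilon$. We study minimizers in $H^1\times H^1$ of
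$$\int_\Omega |\nabla_A\psi|^2+\frac{(a-|\psi|^2)^2}{2\varepsilon^2}+(h-H)^2,\qquad \nabla_A=\nabla-iA,\quad h=\operatorname{curl}A .$$
Let $\sqrt w$ be the positive minimizer for $A=0$, $H=0$. Then $b\le w\le1$. By the Lassoued–Mironescu decoupling [LM, DRS], the substitution $\psi=\sqrt w\,v$ turns the energy into a constant plus
$$F(v,A)=\int_\Omega w|\nabla_Av|^2+\frac{w^2(1-|v|^2)^2}{2\varepsilon^2}+(h-H)^2 .$$

Write $\Lambda=|\log\varepsilon|$, $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega_\varepsilon=\{x\in\Omega:d\ge4\varepsilon\}$. Let $L=-\operatorname{div}(w^{-1}\nabla)+1$ with Dirichlet conditions, and let $k_t$ be the kernel of $e^{-tL}$. Put
$$G_r=\int_{r^2}^\infty k_t\,dt,\qquad G=G_\varepsilon,\qquad V(x)=\int_\Omega G(x,y)\,dy .$$
Up to an error $\varepsilon^2$, $1-V$ is the induced field of the vortexless state for $H=1$.

### Previous results

The pinning problem asks at which field vortices appear, where they sit, and how they are distributed at higher fields. For $a\equiv1$ see [SS]. For nonconstant $a$, the usual candidate for the first critical field is
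$$H_{\rm loc}=\tfrac12\Lambda\min (w/V).$$

- Kachmar [K] proved $H_{c_1}=H_{\rm loc}+O(\log\Lambda)$ for a radial step function. Aydi and Kachmar [AK] found the limiting vorticities in that model.
- Aftalion, Sandier and Serfaty [ASS] obtained the mean-field limit when $a$ oscillates on scales $\gg1/\Lambda$.
- Díaz-Vera and Román [DR] treat general $a$. They show that there are no vortices below $H_{\rm loc}-C\log\Lambda$. Their converse assumes that a Hölder norm of $w$ is bounded by a power of $\Lambda$.
- Dos Santos [D] gives a very precise description for diluted periodic inclusions whose size is at least a negative power of $\Lambda$. Dos Santos, Rodiac and Sandier [DRS] treat periodic and ergodic oscillations on scales $\ll\varepsilon$.
- Without magnetic field, Alicandro, Braides, Cicalese, De Luca and Piatnitski [ABCDP] found the leading-order vortex energy in periodic media.

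To my knowledge, even the leading order of $H_{c_1}$ was unknown for general $a$. Corollary 5 shows that it is not $H_{\rm loc}$ in general.

### New results

Define
$$\boxed{\ \mathcal H(x)=\frac{\pi}{V(x)}\int_{\varepsilon^2}^\infty k_t(x,x)\,dt,\qquad H_*=\min_{\Omega_\varepsilon}\mathcal H .\ }$$
We will see that $H_*\asymp\Lambda$. Fix any $\lambda$ so large that $H_*+\Lambda\le\lambda\Lambda$, and assume $0\le H\le\lambda\Lambda$. All statements hold for small $\varepsilon$. The constants and the threshold on $\varepsilon$ depend on $\Omega,b,\lambda$, and **not on $a$**.

**Theorem 1 (critical field and pinning sites).** Let $H$ be constant and let $(v,A)$ minimize $F$. There is a constant $C_1$ such that:

(a) If $H\le H_*-C_1$, then $\|1-|v|\|_\infty=o(1)$.

(b) If $H\ge H_*+C_1$, then $v$ has a vortex of nonzero degree.

(c) Let $H\le H_*+K$, and allow constants to depend on $K$. Then $\{|v|\le\frac12\}$ is covered by at most $C$ discs $B(x_i,C\varepsilon)$. They are at distance at least $c$ from each other and from $\partial\Omega$, each has degree $+1$, and $\mathcal H(x_i)\le H_*+C$.

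We summarize (a) and (b) as $H_{c_1}=H_*+O(1)$.

A *configuration* is a finite list of unit charges, $q=\sum_{i=1}^Ns_i\delta_{x_i}$ with $s_i=\pm1$. We write $|q|=N$, and use the letter $X$ for positive configurations. Put $\beta=H/2\pi$. For any finite measure $q$, set
$$Q_r(q)=\langle q-\beta,G_r(q-\beta)\rangle,\qquad Q=Q_\varepsilon .$$

**Theorem 2 (reduction to a Coulomb gas).** Let $H:\Omega\to[0,\lambda\Lambda]$ be measurable and put $N_H=2+(\sup H-H_*)_+$. Then
$$\Big|\min F-4\pi^2\min_{X\subset\Omega_\varepsilon}Q(X)\Big|\le CN_H\log N_H .$$

To define the pinning levels, let $r=e^{-\sqrt\Lambda}$ and $\Gamma(x,y)=(G-G_r)(x,y)\mathbf 1_{|x-y|<r}$. Choose $z_1,z_2,\dots$ successively so that $z_j$ attains
$$e_j=\min_{d(z)\ge1/\Lambda}\Big[\Gamma(z,z)+2\sum_{i<j}\Gamma(z,z_i)\Big].$$
These sites and levels do not depend on $H$. For finitely supported $\theta\in[0,1]^{\mathbb N}$, put
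$$\mu_\theta=\sum\theta_j\delta_{z_j},\qquad \mathcal E(\theta)=\sum\theta_je_j+Q_r(\mu_\theta),\qquad h_\theta=H+2\pi G_r(\mu_\theta-\beta).$$

**Theorem 3 (filling law).** Let $\Lambda^{3/4}\le H\le\lambda\Lambda$. The convex functional $\mathcal E$ has minimizers, and they are characterized by
$$\theta_j=1\ \text{ if }\ \pi e_j<H-h_\theta(z_j),\qquad \theta_j=0\ \text{ if }\ \pi e_j>H-h_\theta(z_j).$$
For any such $\theta$ and any minimizer $(v,A)$ of $F$,
$$|F(v,A)-4\pi^2\mathcal E(\theta)|\le C\Lambda^{3/2},\qquad \|h-h_\theta\|_{L^1}\le C\Lambda^{3/4}.$$

When $H\asymp\Lambda$, the energy is of order $\Lambda^2$ and the field of order $\Lambda$. Thus Theorem 3 is a mean-field law, with a rate, for every medium.

In concrete media $H_*$ can be computed. The first example closes the $\log\Lambda$ window left in [K].

**Corollary 4 (circular interface).** Let $\Omega$ be the unit disc, with $a=1$ for $|x|<R$ and $a=b$ otherwise. Let $V_0\in H^1_0$ be the radial solution of $-\operatorname{div}(a^{-1}\nabla V_0)+V_0=1$. Then
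$$H_{c_1}=\min\left\{\frac{\Lambda}{2V_0(0)},\ \frac{b\Lambda+\frac{b(1-b)}{1+b}\log\Lambda}{2V_0(R)}\right\}+O(1).$$
If $V_0(R)>bV_0(0)$, the vortices of Theorem 1(c) satisfy $|x_i|-R\asymp1/\Lambda$. Here constants may depend on $R$.

**Corollary 5 (random medium).** Fix $0<s<1$. On the squares of a grid of mesh $\varepsilon^s$, let $a$ equal $b$ or $1$ according to independent fair coins. Let $V_0\in H^1_0$ solve $-b^{-1/2}\Delta V_0+V_0=1$. Then, in probability,
$$\frac{H_{c_1}}\Lambda\to\frac{(1-s)b+s\sqrt b}{2\max V_0},\qquad\text{whereas}\qquad\frac{H_{\rm loc}}\Lambda\to\frac b{2\max V_0}.$$

**Method.** In a rough medium, lower bounds on round annuli lose a constant factor. We therefore obtain the main term by duality, and use the ball construction only to gain a little spare energy per charge. This produces a gas with charges of both signs. The central step, Proposition 8, shows that the spare energy is enough to eliminate the negative charges.

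Throughout, a power of $\Lambda$ times a positive power of $\varepsilon$ is written $o(1)$.

## 2. Preliminaries

We extend $k_t$ and functions in $H^1_0$ by zero, and write $\|g\|_L^2=\int w^{-1}|\nabla g|^2+g^2$. The following classical estimates hold uniformly in $w$, for some $p\in(2,4)$ and $\alpha=1-2/p$.

**Nash–Aronson estimates** [Ar, FS, LSU].

- (K1) $0\le k_t(x,y)\le Ct^{-1}e^{-t-c|x-y|^2/t}$.
- (K2) $|k_t(x,y)-k_t(x',y)|\le Ct^{-1}(|x-x'|/\sqrt t)^\alpha$.
- (K3) $k_t(x,y)\ge c/t$ if $x\in\Omega$ and $|x-y|\le\sqrt t\le d(x)/2$.
- (K4) $0\le1-e^{-tL}1(x)\le t+Ce^{-cd(x)^2/t}$ for $x\in\Omega$.

**Meyers' estimate** [M]. $\|\nabla L^{-1}f\|_p\le C\|f\|_{2p/(p+2)}$.

We also use the **ball construction** [J, S, SS]. Finitely many disjoint closed discs of total radius $s_0$ can be grown and merged into disjoint closed discs $B_i$ of any total radius $s>s_0$, with the following property. An $S^1$-valued map on $B_i$ minus the initial discs, of degree $d_i$ on $\partial B_i$, has $\int|\nabla u|^2\ge2\pi|d_i|\log(s/s_0)$.

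The operators $G_r=L^{-1}e^{-r^2L}$ are positive semidefinite and decrease with $r$. By (K1), $0\le G_r(x,y)\le C\log(2+1/r)$.

**Lemma 6.** Let $0<r\le R$.

- (G1) $|G_r(x,y)-G_r(x',y)|\le C\min\{(|x-x'|/r)^\alpha,\ \log(2+|x-x'|/r)\}$.
- (G2) $0\le(G_r-G_R)(x,y)\le C\log(R/r)$. If $|x-y|\ge R$, the difference is at most $Ce^{-c|x-y|^2/R^2}$, also for $r=0$.
- (G3) $(G_r-G_R)(x,y)\ge c\log(R/r)$ if $|x-y|\le r\le R\le d(x)/2$.
- (G4) $G_r(x,y')\le G_r(x,y)+C$ if $|x-y|\le3|x-y'|$.
- (G5) $|G_r(x,y)-G_r(x',y)|\le C(|x-x'|/|x-y|)^{\alpha/2}$ if $|x-x'|\le|x-y|/4$, also for $r=0$.
- (G6) $\|G_rf\|_{C^\alpha}\le C\|f\|_\infty$ and $|G_rf-G_Rf|\le R^2\|f\|_\infty$, also for $r=0$.

*Proof.* Integrating (K1)–(K3) gives (G2), (G3) and the Hölder bound in (G1). For the logarithmic bound, (G4) and (G5), write $G_r=(G_r-G_R)+G_R$. Take $R$ to be the maximum of $r$ and, respectively, $|x-x'|$, $|x-y'|$ and $\sqrt{|x-x'||x-y|}$. Finally, (G6) follows from the Meyers and Morrey inequalities and from $\|e^{-tL}f\|_\infty\le\|f\|_\infty$. ∎

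For a positive configuration,
$$Q(X)-Q(0)=\sum_iU(x_i)+\sum_{i\ne j}G(x_i,x_j),\qquad U(x)=G(x,x)-2G\beta(x).$$
For constant $H$ we have $U=V(\mathcal H-H)/\pi$.

**Lemma 7.** There is $d_0>0$ such that:

1. $U(x)\ge c\log(d(x)/2\varepsilon)$ if $4\varepsilon\le d(x)<d_0$.
2. $U\ge V(H_*-\sup H)/\pi$ on $\Omega_\varepsilon$. Also $V\le1$, and $V\ge c$ on $\{d\ge d_0\}$.
3. Any $n$ points of $\{d\ge d_0\}$ satisfy $\sum_{i\ne j}G(x_i,x_j)\ge cn^2-Cn$.
4. $H_*\asymp\Lambda$, and $H_*$ is attained in $\{d\ge d_0\}$.

*Proof.* By (G3) and (G6), $G(x,x)\ge c\log(d/2\varepsilon)$ and $G\beta\le C\Lambda d^\alpha$. Item 1 follows by treating $d\le\sqrt\varepsilon$ and $d>\sqrt\varepsilon$ separately.

By (G3), $G(x,y)\ge c$ when $d(x)\ge d_0$ and $|x-y|\le d_0/4$. This gives $V\ge c$, and it gives item 3 by partitioning into small squares. The rest of item 2 is immediate.

Evaluating $\mathcal H$ at a fixed point gives $H_*\le C\Lambda$, with $C$ independent of $\lambda$. Item 1 with $H=H_*$ then locates the minimum, and (G3) gives $H_*\ge c\Lambda$. ∎

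## 3. Elimination of negative charges

Put $\Theta(N)=N\log(N+2)$ and $D_r(x,y)=G_r(x,x)+G_r(y,y)-2G_r(x,y)$.

Call $(x,y)$ a *removable pair* of a configuration if $x$ is a positive charge or a point of $\partial\Omega$, $y$ is a negative charge or a point of $\partial\Omega$, and at least one of them is a charge. A Dirac mass on $\partial\Omega$ has no effect on $Q_r$.

**Proposition 8.** There are $\kappa\ge1$ and $\gamma\in(0,\frac1{10})$ with the following property. Let $\varepsilon\le\ell\le\sqrt\varepsilon$, and let $q$ minimize $Q_\ell(q)+\kappa\Theta(|q|)$ among all configurations in $\overline\Omega$. Then $q$ is positive and $|q|\le C\Lambda^2$. Each of its points has $d\ge\varepsilon^\gamma$ and has at most $C$ others within distance $\varepsilon^{3\gamma}$.

*Proof.* Since $Q_\ell\ge0$ and $Q_\ell(0)\le C\Lambda^2$, a minimizer exists and $N=|q|\le C\Lambda^2$. Assume $N\ge1$. Put $\nu=N+2$ and $\Phi_r=G_r(q-\beta)$.

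Inserting $\pm(\delta_z-\delta_{z'})$ and using (G1) gives
$$|\Phi_\ell(z)-\Phi_\ell(z')|\le C\kappa\log\nu+C\log(2+|z-z'|/\ell)\qquad(z,z'\in\overline\Omega).\tag{1}$$
Deleting a removable pair gives
$$2\Phi_\ell(y)-2\Phi_\ell(x)+D_\ell(x,y)\ge\kappa\log\nu.\tag{2}$$

**Step 1. Every removable pair is longer than $\varepsilon^\gamma$.**

The idea is that of Liouville's theorem in the plane. Near the shortest pair, positive charges lie at low potential and negative charges at high potential. A logarithmic cutoff shows that such a potential is nearly constant, which contradicts (2).

We will choose a large $m$ and set $\kappa=m^2$. In this step $c$ and $C$ are independent of $m$ and $\gamma$. Let $(x_0,y_0)$ be a shortest removable pair, and suppose that its length $r_0$ is at most $\varepsilon^\gamma$. Set
$$\rho=\max(\ell,r_0/\nu),\qquad R=\nu^{2m}\rho,\qquad B=\overline{B(x_0,2R)},\qquad S=\kappa\log\nu+\log(\rho/\ell).$$
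By (1), the oscillation of $\Phi_\ell$ on $B\cap\overline\Omega$ is at most $CS$.

*Separation of levels.* Let $e(z)=(G_\ell-G_\rho)(z,z)$. Every charge satisfies
$$s_i(\Phi_\ell-\Phi_\rho)(x_i)\ge e(x_i)-C,\qquad e(x_i)\ge c\log(\rho/\ell).\tag{3}$$
This is trivial if $\rho=\ell$. Otherwise the opposite charges and the boundary are at distance at least $\nu\rho$ from $x_i$, and (G2), (G3), (G6) apply.

Since $D_\ell(x,y)\le D_\rho(x,y)+e(x)+e(y)$, (2) and (3) give, for every removable pair in $B$,
$$2\Phi_\rho(y)-2\Phi_\rho(x)\ge\kappa\log\nu+e(x)+e(y)-Cm\log\nu\ge2c_1S,\tag{4}$$
provided $m$ is large.

Hence there is a number $\tau$ with
$$s_i(\Phi_\rho(x_i)-\tau)\le0\ \text{ for all charges in }B,\qquad|\Phi_\ell-\tau|\le CS\ \text{ on }B\cap\overline\Omega.\tag{5}$$
If $B$ meets $\partial\Omega$, take $\tau=0$. Otherwise, the numbers satisfying the first condition form a nonempty interval, by (4). By (3), its left endpoint is at most $\Phi_\ell(x_0)+CS$ and its right endpoint is at least $\Phi_\ell(x_0)-CS$. Take its point nearest to $\Phi_\ell(x_0)$.

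*The cutoff.* Put $t=\rho^2/2$ and $u=\Phi_{\sqrt t}$, so that
$$Lu=e^{-tL}(q-\beta),\qquad e^{-tL}u=\Phi_\rho .$$
We have $\|k_s(x,\cdot)\|_2\le Cs^{-1/2}$. Together with (G2), (G6), (1) and (5), this gives
$$\|u-\Phi_\ell\|_2\le C\nu\rho,\qquad|u(z)-\tau|\le C\nu S\,(1+|z-x|/\rho)\quad(z\in\Omega,\ x\in B).\tag{6}$$
Let $\eta$ equal $1$ on $B(x_0,\nu^m\rho)$, vanish outside $B(x_0,R)$, and be affine in $\log|z-x_0|$ in between. Then $|\nabla\eta|\le\nu^{-m}/\rho$ and $\int|\nabla\eta|^2=2\pi/(m\log\nu)$.

For $j=1,2$ and $x\in\overline\Omega$, we claim that
$$\big|e^{-tL}\big(\eta^j(u-\tau)\big)(x)-\eta^j(x)(\Phi_\rho(x)-\tau)\big|\le C\nu^{1-m}S.\tag{7}$$
The difference equals
$$\int k_t(x,z)(\eta^j(z)-\eta^j(x))(u(z)-\tau)\,dz+\eta^j(x)\,\tau\,(1-e^{-tL}1(x)).$$
The integral is bounded by (K1) and (6); if $x\notin B$, only $z\in B$ contributes. The last term vanishes unless $d(x)\ge R$ and $x\in B$. In that case (1) and (5) give $|\tau|\le CS+C\log(2+d(x)/\rho)$, and (K4) applies. This proves (7).

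*The energy estimate.* The function $g=\eta(u-\tau)$ belongs to $H^1_0(\Omega)$. Test the equation for $u$ with $\eta g$. The terms of order zero and the term containing $\beta$ are bounded by $R^2$ times a power of $\Lambda$, so they are $o(1)$. By (5) and (7), the charges contribute at most $C\nu^{2-m}S$. Using (5), (6) and $S\ge m\log\nu$, we get
$$\|g\|_L^2\le C\int|\nabla\eta|^2(u-\tau)^2+CS\le\frac{CS^2}{m\log\nu}.$$

Now $\eta(x_0)=\eta(y_0)=1$ and $D_\rho(x_0,y_0)\le C\log\nu$. By (4), (7) and Cauchy–Schwarz,
$$(c_1-C\nu^{1-m})S\le e^{-tL}g(y_0)-e^{-tL}g(x_0)\le D_\rho(x_0,y_0)^{1/2}\|g\|_L\le\frac{CS}{\sqrt m}.$$
This is false for large $m$. We fix such an $m$, and with it $\kappa$.

**Step 2. Positive charges are sparse.**

By (1) with $z'\in\partial\Omega$, $|\Phi_\ell|\le C\Lambda$. The same bound holds for $\Phi_r=e^{-(r^2-\ell^2)L}\Phi_\ell$ when $r\ge\ell$.

Let $x$ be a positive charge with $n_x$ charges within distance $\varepsilon^{3\gamma}$. By Step 1 these are all positive, and (G2), (G3) give
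$$C\Lambda\ge(\Phi_\ell-\Phi_{\varepsilon^{2\gamma}})(x)\ge c\gamma\Lambda n_x-o(1).$$
Thus $n_x\le C/\gamma$.

**Step 3. There is no negative charge.**

We adapt the nearest-point proof of Frostman's maximum principle. By Step 1 and (G3), $G_\ell(z,z)\ge2c_2\Lambda$ at every charge, with $c_2$ independent of $\gamma$.

Suppose $y$ is a negative charge, and put $\Psi=\Phi_\ell+G_\ell(\cdot,y)$. Using (2) with one point on the boundary gives
$$\Psi(y)\ge c_2\Lambda,\qquad\Phi_\ell(x)\le\tfrac12G_\ell(x,x)\ \text{ at positive charges }x.$$
Let $\omega$ be the set of points of $\Omega$ farther than $\sigma=\varepsilon^{4\gamma}$ from all positive charges. Then $y\in\omega$. By (K1) and $\beta\ge0$, we have $L\Psi\le1$ in $\omega$.

Let $z\in\partial\omega\cap\Omega$, and let $x$ be a nearest positive charge, so $|z-x|=\sigma$. Consider the contributions to $\Psi(z)-\Psi(x)$.

- The term $\beta$ and the charges farther than $\varepsilon^{3\gamma}$ from $x$ contribute $o(1)$, by (G5) and (G6).
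- Each remaining charge other than $x$ contributes at most $C$, by (G4).
- The charge $x$ contributes $G_\ell(z,x)-G_\ell(x,x)$.

By (G2), $G_\ell(z,x)$ and $G_\ell(x,y)$ are at most $C\gamma\Lambda+C$. Therefore
$$\Psi(z)\le-\tfrac12G_\ell(x,x)+C\gamma\Lambda+C/\gamma<0,$$
once $\gamma$ is fixed small enough. Since $\Psi=0$ on $\partial\Omega$, the maximum principle gives $\Psi\le1$ in $\omega$. This contradicts $\Psi(y)\ge c_2\Lambda$. ∎

## 4. Proof of Theorem 2 and Theorem 1(a), (b)

### 4.1 Upper bound

Let $X$ consist of $n\le C\Lambda$ points of $\{d\ge d_0\}$, each with at most $C$ others within distance $\sqrt\varepsilon$. We show that
$$\min F\le4\pi^2Q(X)+Cn+o(1).\tag{8}$$

Let $\chi_x$ be the uniform probability density on $B(x,\varepsilon)$. Put
$$\mu=\sum\chi_{x_i},\qquad\Phi=L^{-1}(\mu-\beta),\qquad J=-2\pi w^{-1}\nabla^\perp\Phi .$$
Choose $A$ with $\operatorname{curl}A=H+2\pi\Phi$. Then $\operatorname{curl}(J+A)=2\pi\mu$. Since $\Omega$ is simply connected, there is $\varphi\in H^1(\Omega)$ with $J+A=\nabla\varphi+\sum\nabla\arg(x-x_i)$ outside the discs $B(x_i,\varepsilon)$. Set
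$$v=fe^{i\varphi}\prod_i\frac{x-x_i}{|x-x_i|},\qquad f=\min\{1,(\operatorname{dist}(\cdot,X)/\varepsilon-1)_+\}.$$
Then $F(v,A)\le4\pi^2Q_0(\mu)+Cn$.

By (G1) and (G6), $\langle\chi_{x_i},G_0\chi_{x_j}\rangle=G(x_i,x_j)+O(1)$. For pairs farther apart than $\sqrt\varepsilon$, the error is $O(\varepsilon^c)$, by (G2) and (G5). The terms containing $\beta$ differ by $o(1)$, by (G6). This proves (8).

By Lemma 7, $Q$ has a minimizer $X$ among positive configurations in $\Omega_\varepsilon$. It lies in $\{d\ge d_0\}$ and has $n\le CN_H$ points. Deleting $x_i$ shows that $2\sum_{j\ne i}G(x_i,x_j)\le-U(x_i)\le C\Lambda$. By (G3), $X$ therefore has the sparseness required for (8). This gives the upper bound in Theorem 2.

### 4.2 Lower bound by a signed gas

Let $(v,A)$ be a minimizer in the Coulomb gauge. It satisfies the standard bounds
$$F\le C\Lambda^2,\qquad|v|\le1,\qquad|A|\le C\Lambda,\qquad|\nabla v|\le C/\varepsilon.$$
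The first two follow by comparison with $(1,0)$ and by truncation. The equation for $A$ gives $\|h-H\|_{H^1_0}\le C\Lambda$, hence $\|A\|_{W^{1,4}}\le C\Lambda$. For the last bound, apply the Neumann inequality $\|\nabla f\|_\infty^2\le C(\|\Delta f\|_\infty+\|f\|_\infty)\|f\|_\infty$ to $\psi$ and $\sqrt w$, as in [D].

**Spare energy.** Let $Z=\{|v|\le\frac12\}$ and $P=\varepsilon^{-2}\int(1-|v|^2)^2$. Let $M$ be the size of a maximal $\varepsilon$-separated subset of $Z$. The gradient bound gives $M\le CP\le C\Lambda^2$.

Cover $Z$ by $M$ discs of radius $\varepsilon$ and merge them into disjoint discs. Grow these into discs $B_i$, with centres $a_i$, of total radius $s=\varepsilon(M+1)^{m_1+1}$. If $M=0$ there are no discs, and we keep $s=\varepsilon$.

Let $d_i$ be the degree of $v$ on $\partial B_i$ if $B_i\subset\Omega$, and $0$ otherwise. Put $q=\sum d_i\delta_{a_i}$ and $N=\sum|d_i|$. The gradient bound on the initial circles gives $N\le CM$. By the ball construction,
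$$\int_{\Omega\cap\bigcup B_i}w|\nabla_Av|^2\ge cm_1N\log(M+1)-o(1)\ge4\pi^2\kappa\Theta(N)-o(1),\tag{9}$$
once the constant $m_1$ is fixed large enough.

**The test function.** Put $\ell=\varepsilon(M+1)^{m_2}$ and $\zeta=2\pi G_\ell(q-\beta)$. By Meyers' estimate and (K1),
$$\delta:=s^\alpha\|\nabla\zeta\|_p\le CM(s/\ell)^\alpha+C\Lambda s^\alpha.$$
Given a small $\delta_0>0$, we can therefore fix $m_2$ so that
$$\delta s/\varepsilon\le\delta_0\mathbf 1_{M\ge1}+o(1).\tag{10}$$

Let $u=v/\max(|v|,\frac12)$ and $J=(iu,\nabla u)-A$. The function $\operatorname{curl}J+h=2\det\nabla u$ vanishes outside $Z$ and has $L^1$ norm at most $CM$. Its integral over each $B_i\subset\Omega$ is $2\pi d_i$.

By Morrey's inequality, $\zeta$ oscillates by at most $C\delta$ on each $B_i$, and it vanishes somewhere on each $B_i\not\subset\Omega$. By Hölder's inequality, $\int_{\bigcup B_i}|\nabla\zeta||J|\le C\delta s/\varepsilon$. With $\Omega'=\Omega\setminus\bigcup B_i$, integration by parts now gives
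$$2\pi\langle q-\beta,\zeta\rangle=\int_\Omega\zeta(h-H)-\int_{\Omega'}\nabla^\perp\zeta\cdot J+O(\delta s/\varepsilon).$$

**Duality.** On $\Omega'$ we have $|\nabla_Av|^2=|\nabla|v||^2+|v|^2|J|^2$. Set
$$T=\int_{\Omega'}|\nabla|v||^2+\big|w|v|^2J+\nabla^\perp\zeta\big|^2.$$
Completing squares gives
$$\int_{\Omega'}w|\nabla_Av|^2+\int_\Omega(h-H)^2\ge cT+4\pi\langle q-\beta,\zeta\rangle-\|\zeta\|_L^2-C\int|\nabla\zeta|^2(1-|v|^2)-C\frac{\delta s}\varepsilon.$$
Here $4\pi\langle q-\beta,\zeta\rangle=8\pi^2Q_\ell(q)$ and $\|\zeta\|_L^2=4\pi^2Q_{\sqrt2\ell}(q)\le4\pi^2Q_\ell(q)$.

The last integral is at most $\|\nabla\zeta\|_p^2(\varepsilon^2P)^\alpha\le\delta^2(1+P)$. By (10) and $P\ge cM$, both errors are absorbed, up to $o(1)$, by half of the potential energy when $\delta_0$ is small. Adding (9), we obtain
$$F(v,A)\ge4\pi^2\big(Q_\ell(q)+\kappa\Theta(|q|)\big)+c(P+T)-o(1).\tag{11}$$

### 4.3 Conclusion

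In (11), replace $q$ by the minimizer $X$ of Proposition 8, and put $n=|X|$. Its sparseness and (G2) give
$$Q(X)\le Q_\ell(X)+Cn\log(M+1)+o(1).$$
For every $\eta>0$ we have $n\log(M+1)\le\eta M+n\log(1+n/\eta)$. Since $M\le CP$,
$$F(v,A)\ge4\pi^2Q(X)-C\Theta(n)+c(P+T)-o(1).\tag{12}$$

Let $n_1$ count the points of $X$ in $\{d\ge d_0\}$, and let $n_2=n-n_1$. Each of the other $n_2$ points has $U\ge c\Lambda$, because $d\ge\varepsilon^\gamma$. Also, for every $\eta>0$,
$$\Theta(n)\le\eta n_1^2+C_\eta n_1+Cn_2\log\Lambda.$$
Compare (12) with (8) for the empty configuration, and use Lemma 7. This gives
$$n_1^2+\Lambda n_2+P+T+n_1(H_*-\sup H)_+\le Cn_1N_H+o(1).\tag{13}$$
Hence $n\le CN_H$, and (12) completes the proof of Theorem 2.

If $H\le H_*-C_1$ with $C_1$ large, (13) forces $n_1=0$ and then $P=o(1)$. With the gradient bound, this proves Theorem 1(a).

If $H\ge H_*+C_1$, apply (8) to a single point minimizing $\mathcal H$. For $C_1$ large, this gives $\min F\le4\pi^2Q(0)-1$. Since $Q_\ell(0)=Q(0)+o(1)$, (11) forces $q\ne0$. This proves Theorem 1(b). ∎

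## 5. Proof of Theorem 1(c)

By (13), $P$, $T$, $M$ and $|q|$ are bounded, so $s,\ell\le C\varepsilon$. Then (8), (11) and (G2) give $Q(q)\le Q(0)+C$.

**Locating the charges.** Repeatedly delete a shortest removable pair $(x,y)$, as long as its length is at most $\Lambda^{-1/\alpha}$. Each deletion lowers $Q$ by
$$D_\varepsilon(x,y)+2\sum_js_j\big(G(x,x_j)-G(y,x_j)\big)-2\big(G\beta(x)-G\beta(y)\big),$$
where the sum runs over the other charges.

If $x_j$ is positive, then $|x_j-y|\ge|x-y|$, so $|x_j-x|\le2|x_j-y|$. Its term is at least $-C$, by (G4). Negative charges are treated symmetrically, and the last term is bounded by (G6). Splitting $D_\varepsilon$ at scale $|x-y|/2$ and using (G2), (G3), we see that the deletion lowers $Q$ by at least $c\log(2+|x-y|/\varepsilon)-C$.

In the final configuration, each negative charge contributes at least $c\Lambda-C\log\Lambda$ to $Q-Q(0)$, including its interactions. Each positive charge has $U\ge-C$, and interactions between positive charges are nonnegative. It follows that:

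- every deleted pair has length at most $C\varepsilon$;
- the final configuration $X=\{x_i\}$ is positive;
- $U(x_i)\le C$, and $G(x_i,x_j)\le C$ for $i\ne j$.

By Lemma 7 and (G3), we get $d(x_i)\ge d_0$, $\mathcal H(x_i)\le H_*+C$ and $|x_i-x_j|\ge c$.

**Excluding other zeros.** Suppose that $z\in Z$ and $\operatorname{dist}(z,X)\ge8R\varepsilon$, where $R$ is a large constant. The constants below do not depend on $R$.

Let $\zeta_X=2\pi G_\ell(X-\beta)$. The deleted pairs have length $O(\varepsilon)$, so $\|\zeta-\zeta_X\|_L\le C$. On $B(z,4R\varepsilon)\cap\Omega$, the function $\zeta_X$ has bounded oscillation by (G4) and (G6), and $|\operatorname{div}(w^{-1}\nabla\zeta_X)|\le C(R\varepsilon)^{-2}$ by (K1). Caccioppoli's inequality, with the zero boundary condition if needed, gives $\int_{B(z,2R\varepsilon)}|\nabla\zeta_X|^2\le C$.

Since $P+T\le C$ and the $B_i$ have total radius $O(\varepsilon)$, we obtain
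$$\int_{B(z,2R\varepsilon)\cap\Omega}e(v)\le C,\qquad e(v)=|\nabla v|^2+\varepsilon^{-2}(1-|v|^2)^2.$$
Extend $v$ across $\partial\Omega$ by reflection. Some $r\in[\varepsilon,R\varepsilon]$ satisfies $r\int_{\partial B(z,r)}e(v)\le C/\log R$. For large $R$, we can write $v=fe^{i\varphi}$ on this circle, with $f\ge\frac12$ and $\varphi$ single-valued.

Extend $\varphi$ minus its mean to the disc with the factor $|x-z|/r$. Extend $1-f$ with the factor $(1-(r-|x-z|)/\varepsilon)_+$. The resulting map has $\int_{B(z,r)}e\le C/\log R$. Using it as a competitor with the same $A$ gives
$$\varepsilon^{-2}\int_{B(z,r)\cap\Omega}(1-|v|^2)^2\le C/\log R+o(1).$$
The left side is at least $c$, because $z\in Z$. This is a contradiction for large $R$.

Thus $Z\subset\bigcup B(x_i,C\varepsilon)$. After enlarging $C$, the charges of $q$ in each of these discs are $x_i$ and some deleted neutral pairs. So each disc has degree $+1$. ∎

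## 6. Proof of Theorem 3

The kernel $\Gamma$ is nonnegative and lower semicontinuous. Hence the $z_j$ exist and the $e_j$ are nondecreasing. By (G3), $e_1\ge c\Lambda$, and $\Gamma\ge c$ at distances below $r/2$. By compactness, $e_j\to\infty$.

We have $\partial\mathcal E/\partial\theta_j=e_j-(H-h_\theta(z_j))/\pi\ge e_j-C\Lambda$. So only finitely many levels matter, minimizers exist, and convexity gives the stated characterization.

We first prove, for every measurable $H$ with values in $[0,\lambda\Lambda]$, that
$$\Big|\min_{X\subset\Omega_\varepsilon}Q(X)-\min\mathcal E\Big|\le C\Lambda^{3/2}.\tag{14}$$
Let $\mu$ be either a minimizer $X$ or a minimizing $\mu_\theta$. Lemma 7 and comparison with $0$ show that $\mu$ has mass at most $C\Lambda$ and that $\langle\mu,G_r\mu\rangle\le C\Lambda^2$. On $\{d\ge1/\Lambda\}$, (G3) gives $G_r(x,y)\ge c\sqrt\Lambda$ when $|x-y|\le\sqrt r$. Therefore
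$$(\mu\otimes\mu)\{|x-y|\le\sqrt r\}\le C\Lambda^{3/2}.\tag{15}$$

**From $\theta$ to $X$.** Select each index $j$ independently with probability $\theta_j$, and let $X$ be the resulting configuration. Since $\Gamma\ge0$, we have $\mathbb E\langle X,\Gamma X\rangle\le\sum\theta_je_j$.

By (G2), the kernel $G-G_r-\Gamma$ is bounded, vanishes on the diagonal, and is at most $Ce^{-c/r}$ beyond distance $\sqrt r$. By (15), its expected contribution is $O(\Lambda^{3/2})$. Finally,
$$\mathbb E\,Q_r(X)\le Q_r(\mu_\theta)+\sum\theta_jG_r(z_j,z_j)\le Q_r(\mu_\theta)+C\Lambda^{3/2}.$$
With (G6), this gives $\mathbb E\,Q(X)\le\mathcal E(\theta)+C\Lambda^{3/2}$.

**From $X$ to $\theta$.** We use an approximate form of the exchange argument for greedy sequences in ultrametric spaces, due to Bhargava [B] and Grinberg–Petrov [GP].

Go through $j=1,2,\dots$. If some unmatched point of $X$ is at distance less than $r$ from $z_j$, match a nearest such point to $z_j$.

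Suppose $x\in X$ is unmatched just before step $j$. Each $z_i$ with $i<j$ and $|z_i-x|<r$ was matched to some $x'$ with $|x'-z_i|\le|x-z_i|$. Thus $|x-x'|\le2|x-z_i|<2r$. By (G4) and (G1), $\Gamma(x,z_i)\le(G-G_r)(x,x')+C$. Testing the definition of $e_j$ with $x$ gives
$$e_j\le(G-G_r)(x,x)+2\sum_{\substack{x'\text{ already matched}\\|x-x'|<2r}}\big[(G-G_r)(x,x')+C\big].$$
Since $e_j\to\infty$, every point is eventually matched. Let $\theta$ be the indicator of the matched indices. Summing over the matches and using (15),
$$\sum\theta_je_j\le\langle X,(G-G_r)X\rangle+C\Lambda^{3/2}.$$

Moving the points to their partners changes $G_r(x,x')$ by $O(1)$, by (G1). If $|x-x'|>\sqrt r$, the change is $O(r^c)$, by (G5). So (15) and (G6) give $Q_r(\mu_\theta)\le Q_r(X)+C\Lambda^{3/2}$. This proves (14), and Theorem 2 then gives the energy estimate.

**The induced field.** Let $g=\Lambda^{3/4}\operatorname{sign}(h-h_\theta)$, and indicate the applied field by a subscript. Testing with $(v,A)$ gives
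$$\min F_{H+g}\le\min F_H-2\int g(h-H)+\int g^2.$$
The functional $\mathcal E$ is jointly convex in $(\theta,H)$, and $\theta$ is optimal at $H$. Hence
$$4\pi^2\min\mathcal E_{H+g}\ge4\pi^2\min\mathcal E_H-2\int g(h_\theta-H).$$
Since $0\le H+g\le2\lambda\Lambda$, the energy estimate holds for both fields. Subtracting gives $\int g(h-h_\theta)\le C\Lambda^{3/2}$, which is the $L^1$ bound. ∎

## 7. Proof of the corollaries

For piecewise constant $a$, the maximum principle gives $|w-a|\le Ce^{-c\operatorname{dist}(\cdot,\Sigma)/\varepsilon}$, where $\Sigma$ is the jump set together with $\partial\Omega$ (see [LM, K]). By Lemma 7 it suffices to work in $\{d\ge d_0\}$, with $d_0$ as small as we wish.

### Corollary 4

Let $\delta=\max(\varepsilon,||x|-R|)$ and $\bar b=2b/(1+b)$. We claim that
$$2\pi G(x,x)=a(x)\log(\delta/\varepsilon)+\bar b\log(1/\delta)+O(1).\tag{16}$$
As in §4.1, $G(x,x)=\langle\chi_x,L^{-1}\chi_x\rangle+O(1)$. For any $\zeta\in H^1_0$ and any vector field $Y$,
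$$2\langle\chi_x,\zeta\rangle-\|\zeta\|_L^2\le\langle\chi_x,L^{-1}\chi_x\rangle\le\int w|Y|^2+(\chi_x-\operatorname{div}Y)^2.$$

Fix a small $\delta_0$ and let $x'$ be a nearest point of the interface. We use two annuli.

- On $\varepsilon<|z-x|<\min(\delta,\delta_0)$, put $\tilde a=a(x)$ and $\nabla\zeta=-\frac{a(x)}{2\pi}\nabla\log|z-x|$.
- On $4\delta<|z-x'|<\delta_0$, used only if $\delta<\delta_0/8$, let $\tilde a$ be $a$ with the interface replaced by its tangent at $x'$. Put $\nabla\zeta=-\frac{\bar b}{2\pi}\nabla\log|z-x'|$.

Elsewhere let $\zeta$ be locally constant, and zero near $\partial\Omega$. On each annulus, $Y=-\nabla\zeta/\tilde a$ is divergence free with flux $1$. Join these fields by cutting off stream functions, extend linearly to $B(x,\varepsilon)$, and cut off at scale $\delta_0$. Then $|Y|\le C/(|z-x|+\varepsilon)$ and $\operatorname{div}Y=\chi_x+O(1)$.

The integral of $|w-\tilde a|\,|z-x|^{-2}$ over the annuli is bounded. So the two bounds agree up to $O(1)$ and give (16).

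Next, $V_0$ is Lipschitz and $\|w-a\|_2\le C\sqrt\varepsilon$. The energy estimate and (G6) give $V=V_0+O(\varepsilon^c)$ uniformly. Also $rV_0'(r)=-a\int_0^r(1-V_0)\,s\,ds<0$.

For $|x|>R$, write $\delta=t/\Lambda$. By (16), $\mathcal H(x)$ minus the second expression in the corollary equals
$$-\frac{\bar b-b}{2V_0(R)}\log t+E+O(1),\qquad E\asymp t.$$
This is bounded below, and it stays bounded exactly when $t\asymp1$.

For $|x|<R$ close to the interface, $\mathcal H$ exceeds the second expression by $c\Lambda$, because $\bar b>b$. On the rest of the inner disc, $\mathcal H=\Lambda/(2V_0)+O(1)$, with minimum $\Lambda/(2V_0(0))+O(1)$. Theorem 1 concludes the proof. ∎

### Corollary 5

We use the following standard facts of homogenization.

- Consider the fair checkerboard with conductivities $1$ and $1/b$. On a square of $n\times n$ cells, take the minimal Dirichlet energy per unit area with given affine boundary data. It is within any fixed tolerance of its homogenized value, except with probability decaying faster than any power of $n$ [AKM, Ch. 2].
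- The homogenized conductivity is $b^{-1/2}$, by Keller–Dykhne duality [JKO].
- Convergence of these energies on all squares implies $G$-convergence, which implies convergence of the semigroups [DM, JKO]. By (K1) and (K2), the kernels then converge locally uniformly.

A change of variables gives
$$\frac{2\pi G(x,x)}\Lambda=\int_0^1f_\varepsilon(x,\sigma)\,d\sigma+o(1),\qquad f_\varepsilon(x,\sigma)=4\pi t\,k_t(x,x)\big|_{t=\varepsilon^{2\sigma}}\le C.$$

Fix $0<\sigma<s$. The mean of $|w-a|$ on squares of side comparable to $\varepsilon^\sigma$ tends to zero uniformly. A union bound over polynomially many squares therefore gives $\sup_x|f_\varepsilon(x,\sigma)-\sqrt b|\to0$ in probability. By dominated convergence, $\int_0^sf_\varepsilon\,d\sigma\to s\sqrt b$ uniformly in $x$, in probability. Similarly $V\to V_0$ uniformly.

For the remaining scales, (K1) and (K2) give
$$(G-G_{\varepsilon^s})(x,x)=\langle\chi_x,(L+\varepsilon^{-2s})^{-1}\chi_x\rangle+O(1).$$
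This quadratic form increases with $w$. Comparing with $w\equiv b$ gives $\int_s^1f_\varepsilon\,d\sigma\ge(1-s)b-o(1)$ for every $x$. At the centre of a cell where $a=b$, equality holds in the limit, because there $f_\varepsilon\to b$ for $s<\sigma<1$.

With probability tending to one, such a cell lies within $o(1)$ of a maximum point of $V_0$. This gives the limits of $H_*/\Lambda$ and $H_{\rm loc}/\Lambda$, and Theorem 1 concludes the proof. ∎
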